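\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,cite,hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\vspace{.35cm}\noindent\textbf{#1} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Optimal Time/Space Tradeoff for Hash Tables\\ via Residue Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bender, Farach-Colton, Kuszmaul, Kuszmaul, and Liu proved that a hash table can
answer queries in constant time and perform updates in time $O(k)$ while using
only $O(\log^{(k)} n)$ bits per key beyond the information-theoretic minimum.
Their bounds hold with high probability, refer to the current number $n$ of keys,
and allow keys and values of $n^{o(1)}$ bits.

We give a simpler proof of this theorem with all of these guarantees. Keys are
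kept in arrays that have no empty slots, and each key prefers a slot whose index
shares many low-order bits with its hash. One swapping rule maintains the
placement, and a variance computation shows that the placement is cheap to write
down. Since every prefix of an array is evenly spread over residue classes, the
same rule works at every array length. This removes the need for the original
proof's hierarchy of tables for resizing. The proof uses only constant-wise
independent hashing.
\end{abstract}

\section{Introduction}

A \defn{hash table}, or \defn{dictionary}, maintains a set of $n$ keys from a
universe $U$, each with a $b$-bit value, under insertions, deletions, and queries.
Describing its contents takes
$$\mathcal{B}=\log\binom{|U|}{n}+nb$$
bits. If the table occupies $\mathcal{B}+rn$ bits, then $r$ is its number of
\defn{wasted bits per key}.

For keys and values of $O(\log n)$ bits, Raman and Rao~\cite{RR03} achieved
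$r=O(\log\log n)$ in constant expected time, and later work obtained constant time
with high probability~\cite{Iceberg}. Bender, Farach-Colton, Kuszmaul, Kuszmaul,
and Liu~\cite{BFKKL} then found a whole tradeoff curve. For every
$1\le k\le\log^* n$, their table has constant-time queries, $O(k)$-time updates,
and
$$r=O(\log^{(k)} n),$$
where $\log^{(k)}$ is the $k$-fold logarithm. The bounds on update time and space
hold with high probability, the table resizes as $n$ changes, and keys and values
may have $n^{o(1)}$ bits. They also proved the curve optimal for a broad class of
tables, and Li, Liang, Yu, and Zhou~\cite{LLYZ23} extended that lower bound to the
cell-probe model.

Two later constructions cover parts of this ground. Bender, Farach-Colton,
Kuszmaul, and Kuszmaul~\cite{Modern} give a simple resizable table, which spends
$O(\log\log n)$ bits per key beyond the keys themselves. Li, Liang, Yu, and
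Zhou~\cite{LLYZ24} continue the curve to $r=o(1)$, with expected-time bounds and
without treating resizing. The only proof of the full theorem that we know of is
the original one.

\paragraph{A simpler proof of the tradeoff.}
We reprove the theorem of~\cite{BFKKL}, including high probability, resizing, and
long keys and values (Sections 5.3 and 6.1 of its arXiv version). The formal
statement is Theorem~\ref{thm:main}, which allows key/value pairs of up to
$n^{1/4}$ bits. Apart from standard hash functions and tail bounds, the only
result we import is an ordinary linear-space dictionary. We do not revisit the
lower bound of~\cite{BFKKL}, or its applications of the theorem to small keys and
filters.

\section{Overview of Results and Techniques}

\subsection{Residue classes in place of intervals}

Give each key a random \emph{home} in $\{0,\dots,N-1\}$, where $N\ge n$. The home
accounts for $\log N$ bits of the key, and we can omit those bits if we record how
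the key's slot differs from its home. The task is therefore to keep keys in slots
that are cheap to describe from their homes.

The $k$-kick tree of~\cite{BFKKL} does this with nested bins, each polylogarithmic
in the size of its parent. Its bins are intervals, which ties it to one array
length. To change size, that table keeps many arrays per bucket, in $k$ tiers of
sizes. It splits and merges them on a synchronized, deamortized schedule, and it
uses a second routing layer to find the array containing a key.

We keep the idea of nested bins, but our bins are \emph{residue classes} modulo
powers of two, and the keys occupy exactly the slots $0,\dots,n-1$. Whatever $n$
is, each class has its fair share of these slots, up to rounding. A class of size
$g$ also has its fair share of the homes, up to about $\sqrt g$. So only about
$N/\sqrt g$ keys need to leave their classes of size $g$, and we can afford longer
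pointers for them. One rule ensures that no more leave than necessary:
\begin{quote}
If a key of some class is stored outside the class, while a slot of the class
holds a foreign key, swap the two keys.
\end{quote}
An update needs at most two swaps per level (Section~\ref{sec:place}). The
resulting bound on pointer lengths depends only on the current set of keys.

\subsection{From the placement to a hash table}

In Section~\ref{sec:encode} we write the pointers into strings of $o(\log N)$ bits,
which are read and edited by table lookup. The few exceptional keys are indexed in
an ordinary dictionary. This takes the place of the word-packed B-trees and
free-slot structures of~\cite{BFKKL}. The result is a table whose expected overhead
is $O(N\log^{(k)}N)$ bits at \emph{every} load $n\le N$.

The remaining guarantees then follow by routine steps (Section~\ref{sec:full}).
The capacity only has to be right up to a constant factor, so global rebuilding
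gives resizing. No slot is empty, so long values cause no extra waste per key. One
Feistel round turns most of a long key into a value, and a second splits the keys
among independent tables to give high probability.

\paragraph{Where the ingredients come from.}
The iterated-logarithmic bin sizes and variable-length pointers are
from~\cite{BFKKL}. A version of that hierarchy with completely full nodes appears
in~\cite{LLYZ24}. The invariant behind our swapping rule was used by Gupta,
Krishnaswamy, and Sandeep~\cite{GKS} for dynamic matching in tree metrics.
Addressing a growing array by low-order bits goes back to linear
hashing~\cite{Litwin}. We also use quotienting~\cite{Knuth}, routing by short
distinguishing prefixes~\cite{Broom,BFKKL}, splitting by a Feistel
round~\cite{ANS10}, and global rebuilding~\cite{Overmars}. Our contribution is the
observation that matching keys to an array prefix along the tree of residue
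classes solves placement and resizing together.

\subsection{Preliminaries}

\paragraph{Notation and model.}
Write $[m]=\{0,\dots,m-1\}$. Logarithms are binary, $\log^{(0)}n=n$, and
$\log^{(i+1)}n=\max(1,\log\log^{(i)}n)$. As in~\cite{BFKKL}, we use a word RAM in
which a key/value pair fits in $O(1)$ words, and in which memory can be allocated
and freed through $O(\log n)$-bit pointers. Space is the number of bits allocated.

The operation sequence is fixed in advance. Only absent keys are inserted and only
present keys are deleted, which a query can check. \defn{With high probability} in
$n$ means with probability $1-O(n^{-c})$, for any constant $c$ chosen beforehand.
Hidden constants may depend on $c$ but never on $k$. Throughout, $N$ is a
sufficiently large power of two. It will be polynomially related to the size of the
final table, so machine pointers have $O(\log N)$ bits.

\paragraph{Standard tools.}
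We use Hoeffding's inequality and the following three facts.
\begin{enumerate}
\item[(T1)] For constant $t$, there are $t$-wise independent hash functions between
strings of at most $m$ bits that take $O(m)$ bits to store, and constant time to
evaluate when $m$ bits fit in $O(1)$ words~\cite{Die96}. If $t\ge4$ is even and $Z$
is a sum of $t$-wise independent indicators with $\E Z=\mu$, then
$\Pr[|Z-\mu|\ge A]\le 8((t\mu+t^2)/A^2)^{t/2}$~\cite{BR94}.

\item[(T2)] For even $a=\Theta(\log N)$, there is a random permutation $\pi$ of
$\{0,1\}^a$ whose values on any three distinct inputs are within total variation
distance $N^{-4}$ of those of a uniform permutation. It takes $O(\log N)$ bits to
store and constant time to evaluate or invert. Indeed, four Feistel rounds with
$3$-wise independent round functions give distance $O(2^{-a/2})$~\cite{LR88}, and
composing $s$ independent copies reduces distance $\delta$ to at most
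$(2\delta)^s$~\cite{KNR09}.

\item[(T3)] There is a dictionary for $m=O(N)$ pairs of $O(\log N)$-bit strings
that always answers queries in constant time and occupies $O((m+\sqrt N)\log N)$
bits, where $m$ is the current size. With high probability in $N$, it is
initialized in time $O(N)$ and any given update takes constant time~\cite{DM90}.
(The failure probability in~\cite{DM90} is polynomially small in the current size,
so we keep $\sqrt N$ dummy keys.)
\end{enumerate}
We apply (T2) only to sums of at most $N^3$ terms in $[-1,1]$, each depending on at
most three values of $\pi$. The expectation of such a sum is within $O(1/N)$ of its
value under a uniform permutation.

\paragraph{Arrays and strings.}
A \defn{blocked array} holds up to $B^2$ records of $s$ bits and grows or shrinks at
its end. It allocates records $B$ at a time and keeps a directory of $B$ pointers.
Its operations take constant time, and it uses $O(B(s+\log N))$ bits beyond the
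records. The next lemma is a simple form of a standard allocator (see,
e.g.,~\cite{CRAM}).

\begin{lemma}\label{lem:strings}
A sequence of $m$ strings, each of at most $\log N$ bits and of total length $L$,
can be stored in $O(L+m\log\log N+\log^4N)$ bits so that any string can be read or
replaced in constant time.
\end{lemma}
\begin{proof}
Let $B=\log^2N$ and divide the strings into batches of $B^2$. For each batch and
each length, keep the strings of that length in a blocked array, each with its
index in the batch. For each string, record its length and array position in
$O(\log\log N)$ bits. To replace a string, move the last record of its array into
its place, correct the position recorded for the moved string, and append the new
string to the appropriate array. The arrays of one batch have total overhead
$O(\log N)\cdot O(B\log N)=O(B^2)$.
\end{proof}

\section{Placing $n$ Balls in $n$ Slots}\label{sec:place}

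In this section we maintain a changing set $S$ of $n\le N$ balls in the slots
$[n]$, one ball per slot. Each ball $x$ has a \defn{home} $h(x)\in[N]$. A ball may
be marked as \defn{exiled} when it arrives, in which case we make no effort to
place it near its home.

\paragraph{Defining the classes.}
Fix $k\ge1$ and put
$$\ell_0=\log N,\qquad \ell_{i+1}=4\lceil\log\ell_i\rceil,\qquad g_i=2^{\ell_i}.$$
Let $d$ be the first index $d\ge2$ such that $d\ge k$ or $\ell_d<64$. As $N$ is
large, every $i<d$ has $\ell_i\ge64$, and hence
$\ell_{i+1}\le4\log\ell_i+4\le\ell_i/2$. The first of these two inequalities also
gives $\ell_i\le32\log^{(i+1)}N$ by induction. Therefore
\begin{equation}\label{eq:params}
d\le k+1,\qquad \ell_d=O(\log^{(k)}N),\qquad g_i\ge\ell_{i-1}^4,\qquad
\sum_{i<d}1/\ell_i\le1.
\end{equation}

For $1\le i\le d$, a \defn{class of level $i$} is a residue class modulo $N/g_i$ in
$[N]$. It has $g_i$ members, which differ only in their top $\ell_i$ bits. Any two
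classes are nested or disjoint. A ball $x$ \defn{belongs} to a class $v$, written
$x\in v$, if $x$ is not exiled and $h(x)\in v$.

The \defn{level} of a ball in slot $j$ is the largest $i$ such that the ball belongs
to the level-$i$ class of $j$, or $0$ if there is no such $i$. A ball of level $i$
has \defn{cost} $\ell_i$. Given $i$, this many bits suffice to compute the slot from
the home, or the home from the slot.

\paragraph{Maintaining the placement.}
A ball $x$ in slot $j$ is an \defn{export} of $v$ if $x\in v$ and $j\notin v$. It is
an \defn{import} of $v$ if $x\notin v$ and $j\in v$. We maintain the following
\defn{invariant}: no class has both an export and an import.

To insert a ball, put it in a new last slot. To delete a ball, remove it, fill its
slot with the ball in the last slot (unless these slots coincide), and drop the last
slot. In both cases at most one ball $z$ has entered a new slot $j$. If there is
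such a ball, visit the at most $2d$ classes containing $z$ or $j$, in any order. At
each one, if it has both an export and an import, swap one export with one import.

\begin{lemma}\label{lem:swap}
This procedure preserves the invariant.
\end{lemma}
\begin{proof}
We first show that a swap never increases the number of exports or imports of any
class $u$. Suppose we swap an export $x$ of $v$, in slot $p$, with an import $y$ of
$v$, in slot $p'$. Thus $x,p'\in v$ and $y,p\notin v$. The number of exports of $u$
among $x$ and $y$ is as follows, where brackets denote indicators.
$$\begin{array}{l|l|l|l}
\text{case}&\text{known}&\text{before}&\text{after}\\ \hline
u\subseteq v& y,p\notin u&[x\in u]&[x\in u]\,[p'\notin u]\\
u\supsetneq v& x,p'\in u&[p\notin u]&[y\in u]\,[p\notin u]\\
u\cap v=\emptyset& x,p'\notin u&[y\in u]&[y\in u]\,[p\notin u]
\end{array}$$
So exports do not increase, and for $u=v$ they drop by one. The same is true of
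imports, because a swap does not change the right side of the identity
\begin{equation}\label{eq:flow}
\#\text{exports of }u-\#\text{imports of }u=|\{x\in S:x\in u\}|-|u\cap[n]|.
\end{equation}

For each class, consider the smaller of its export and import counts. It is zero
before the update. Removing balls from slots cannot raise it. Placing $z$ in $j$
raises it by at most one, and only in classes that we visit. Each visit returns it
to zero for the class visited, and no swap raises it anywhere.
\end{proof}

\paragraph{Analyzing the cost.}
Let $n_v$ count the balls with homes in $v$, exiled or not, and let
$s_v=|v\cap[n]|$. Define
$$Y=n\ell_d+\sum_{i=1}^d\ell_{i-1}\sum_{v\text{ of level }i}\max(0,\,n_v-s_v).$$
This quantity depends only on the current balls and their homes.

\begin{lemma}\label{lem:cost}
The balls that are not exiled have total cost at most $Y$, and $Y=O(n\log N)$. If
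$S$ is a fixed set of $a$-bit strings, $a\ge\log N$, and $h(x)=\pi(x)\bmod N$ with
$\pi$ as in (T2), then $\E Y=O(N\log^{(k)}N)$.
\end{lemma}
\begin{proof}
By the invariant and \eqref{eq:flow}, a class $v$ has at most $\max(0,n_v-s_v)$
exports. A non-exiled ball of level $i-1<d$ is an export of its level-$i$ class.
This gives the first claim. Each inner sum in $Y$ is at most $n$, and the $\ell_i$
decrease geometrically, which gives the second.

Now let $v$ have level $i$, and put $\mu=ng_i/N\le g_i$. Because $v$ is a residue
class, $|s_v-\mu|\le1$. Under a uniform permutation, the events $h(x)\in v$ have
probability $g_i/N$ and nonpositive covariances. Hence $\E(n_v-\mu)^2\le g_i+1$
under (T2), and
$$\E|n_v-s_v|\le1+\sqrt{g_i+1}\le3\sqrt{g_i}.$$
There are $N/g_i$ classes of level $i$, so \eqref{eq:params} yields
\[
\E Y\le N\ell_d+\sum_{i=1}^d\frac{3N\ell_{i-1}}{\sqrt{g_i}}
\le N\ell_d+\sum_{i=1}^d\frac{3N}{\ell_{i-1}}=O(N\log^{(k)}N).\qedhere
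\]
\end{proof}

\section{Encoding the Placement}\label{sec:encode}

We now turn the placement into a \defn{base table}. It holds up to $N$ keys of $a$
bits with $b$-bit values, where $\log N\le a=O(\log N)$. At the price of one bit per
key, we may assume that $a$ is even.

\subsection{The layout}

Draw $\pi$ from (T2). Split $\pi(x)$ into the home $h(x)=\pi(x)\bmod N$ and the
\defn{quotient} $q(x)$, which consists of the other $a-\log N$ bits. The
\defn{fingerprint} $f(x)$ is the first $\ell_1$ bits of $q(x)$, or all of $q(x)$ if
it is shorter. The keys are the balls of Section~\ref{sec:place}. The slots form a
blocked array with $B=\lceil\sqrt N\rceil$, and a slot stores only the quotient and
value of its key.

Call a class of level $2$ a \defn{group}, and call a key of level $0$ \defn{far}.
In particular, exiled keys are far. The insertion procedure will ensure that at
most $\kappa=\lceil\log^{2/3}N\rceil$ keys belong to any group.

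\paragraph{Pointers and labels.}
Let $x$ be a key of level $i\ge1$ in slot $j$. Its \defn{forward pointer} is $i$
together with the top $\ell_i$ bits of $j$. Its \defn{back pointer} is $i$ together
with the top $\ell_i$ bits of $h(x)$. For a far key, the forward pointer is
$(0,f(x))$ and the back pointer is just the level $0$. We encode a level $i$ by
writing $d-i$ in unary. Since $d-i\le\ell_i$ for all $i$, each pointer of a
level-$i$ key has $O(\min(\ell_i,\ell_1))$ bits.

Each non-exiled key also has a \defn{label}, which is a prefix of its fingerprint.
Among keys with the same home, no label will be a prefix of another. In particular,
a non-exiled key is identified by its home and fingerprint.

\paragraph{Group strings.}
Each group has one string, kept by Lemma~\ref{lem:strings}. For each member $p$ of
the group in increasing order, the string lists
\begin{itemize}
\item the label and forward pointer of each non-exiled key with home $p$, and
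\item the back pointer of the key in slot $p$, if $p<n$.
\end{itemize}
Separators cost a constant factor. As $\ell_1=O(\log\log N)$ and
$g_2\le16\ell_1^4$, a string always has $O((g_2+\kappa)\ell_1)=o(\log N)$ bits.
Consequently, any polynomial-time function of a string and $O(\log\log N)$ further
bits can be tabulated in $N^{o(1)}$ time and space. Each search or edit of a string
below is one of a constant number of such functions, and so takes constant time.

\paragraph{Far keys.}
We keep one dictionary $D$ from (T3), with two entries for each far key $x$, say in
slot $j$. The first maps $j$ to $h(x)$. The second maps $x$ to $j$ if $x$ is exiled,
and maps $(h(x),f(x))$ to $j$ otherwise. Entries are tagged by their type.

Each class of level $1$ also has two doubly linked lists, holding the slots of its
exports and of its imports. These keys are all far, and each lies in at most two
lists, so we store the links with the entry for $j$ in $D$.

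\subsection{Implementing the operations}

\begin{lemma}\label{lem:ops}
Each of the following takes constant time plus $O(1)$ operations on $D$:
(a) finding the slot of a given key, or reporting it absent;
(b) recovering the key in a given slot;
(c) finding the slot of an export, or of an import, of a given class, if there is
one; and
(d) recording that a key has entered or left a slot.
Only (d) modifies $D$.
\end{lemma}
\begin{proof}
A home and a forward pointer determine the slot, either directly or through $D$.
Likewise, a slot and a back pointer determine the home.

(a) Check in $D$ whether $x$ is exiled. If not, search the labels at home $h(x)$
for a prefix of $f(x)$. There is at most one, and if $x$ is present then it is the
label of $x$. Follow its forward pointer and compare the stored quotient with
$q(x)$.

(b) Follow the back pointer to get the home, read the quotient, and invert $\pi$.

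(c) At level $1$, use the lists. A class $v$ of level $i\ge2$ lies in one group and
is specified within it by $O(\log\log N)$ bits. Its exports correspond to the
forward pointers of level less than $i$ at homes in $v$. Its imports correspond to
the back pointers of level less than $i$ at slots in $v$. Search the group's string
for one of these.

(d) To compute the level of $x$ in slot $j$, test whether $x$ is non-exiled and
$h(x)\equiv j\pmod{N/g_1}$. If so, a table lookup on the top $\ell_1$ bits of $h(x)$
and $j$ gives the level, and otherwise it is $0$. Then edit the strings containing
$h(x)$ and $j$. If $x$ is far, also edit its entries in $D$ and its lists.
\end{proof}

A query is operation (a). To insert $x$, we first either exile it or give it a
label.
\begin{enumerate}
\item If $\kappa$ keys already belong to the group of $h(x)$, exile $x$.
\item Otherwise, check whether some key $y$ with home $h(x)$ has a label that is a
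prefix of $f(x)$. If so, read $f(y)$ from its slot. If $f(y)=f(x)$, exile $x$. If
not, extend the label of $y$ through the first bit on which they differ.
\item If $x$ was not exiled, no label at its home is now a prefix of $f(x)$. Label
$x$ with the shortest prefix of $f(x)$ that is not a prefix of any of those labels.
One exists, since $f(x)$ itself qualifies.
\end{enumerate}
These steps keep the labels at each home prefix-free. A deletion discards the key's
label, if it has one, and leaves the other labels alone. Either update then runs the
procedure of Section~\ref{sec:place}. By Lemma~\ref{lem:ops}, this takes $O(d)$ time
plus $O(d)$ operations on $D$. Using (b) on the last slot, we can also remove and
return some stored pair within the same bounds.

\subsection{Analyzing the space}

\begin{lemma}\label{lem:base}
Let $b=O(\sqrt N)$. Suppose that all keys ever inserted lie in a set $K$ of at most
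$N$ keys, and that the current set is $S$, with $|S|=n$. Then the base table uses at
most
$$n(a+b-\log N)+X(\pi,K,S)$$
bits, for a nonnegative function $X$ with the following properties. Always
$X=O(N+n\log N)$, and for fixed $K$ and $S$ we have $\E X=O(N\log^{(k)}N)$.
\end{lemma}
\begin{proof}
Call $x\in S$ \defn{bad} if another key of $K$ has the same home and fingerprint, or
if at least $\kappa$ other keys of $K$ have homes in the group of $h(x)$. Only bad
keys can be exiled. The first event has probability at most
$2^{-\ell_1}+O(1/N)=O(1/\log^4N)$ by a union bound. For the second, count the
ordered pairs of distinct other keys with homes in that group. The expected count
is at most $N^2(g_2/N)^2+1$. By Markov's inequality, the second event has
probability at most
$$\frac{g_2^2+1}{\kappa(\kappa-1)}
=O\left(\frac{(\log\log N)^8}{\log^{4/3}N}\right).$$
So the number $Z$ of bad keys satisfies $\E Z=O(N/\log N)$.

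Next, let $\lambda(x)$ be the largest $t\ge1$, no greater than the fingerprint
length, such that another key of $K$ agrees with $x$ on its home and its first $t-1$
fingerprint bits. Let $\lambda(x)=0$ if there is no such $t$. Steps 2 and 3 never
give $x$ a label longer than $\lambda(x)$. By a union bound,
$\Pr[\lambda(x)\ge t]\le2^{1-t}+O(1/N)$, and $\lambda(x)\le\ell_1$. Hence
$\E\lambda(x)=O(1)$.

We now add up the space. The slots take $n(a+b-\log N)$ bits. The pointers of a key
and its entries in $D$ take space proportional to its cost, since a far key costs
$\ell_0=\log N$. By Lemma~\ref{lem:cost}, the total cost is at most $Y+Z\log N$. The
labels take $O(n+\sum_{x\in S}\lambda(x))$ bits. Everything else takes $O(N)$ bits:
the overhead of the slot array, the separators and the overhead of
Lemma~\ref{lem:strings} for $N/g_2$ strings, the $2N/g_1$ list heads, the fixed part
of $D$, the lookup tables, and $\pi$. We may therefore take $X$ to be a constant
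multiple of
$$N+Y+Z\log N+\sum_{x\in S}\lambda(x).$$
Both properties follow from Lemma~\ref{lem:cost} and the bounds above.
\end{proof}

An empty base table can be built or dismantled in time $O(N)$, with high probability
as far as $D$ is concerned.

\section{A Resizable Hash Table for Large Keys and Values}\label{sec:full}

From now on keys have $a=\lceil\log|U|\rceil$ bits, where $a$ may be much larger
than $\log n$.

\subsection{Large keys and high probability}

Let $T$ be a large power of two. A \defn{sharded table} consists of $T$ independent
base tables with $N=2T$, called \defn{shards}. It is meant for at most $T^2$ distinct
keys. We assume $a\ge\log(2T^2)$, padding the keys if necessary.

Let $C$ and $t$ be large even constants. Draw a pairwise independent function $F_1$
and a $t$-wise independent function $F_2$ from (T1). A key $x$ is processed in two
invertible steps.
\begin{enumerate}
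\item Write $x=(x_1,x_2)$ with $|x_1|=C\log T$. The \defn{short key} is
$y=x_1\oplus F_1(x_2)$ and the \defn{tail} is $x_2$. If $a\le C\log T$, take $y=x$
and an empty tail instead.
\item Write $y=(y_1,y_2)$ with $|y_1|=\log T$. In shard $y_1\oplus F_2(y_2)$, store
the key $y_2$, with the tail and the original value as its value.
\end{enumerate}
A query looks up $y_2$ in this shard and compares tails. Each slot has
$a+b-\log(2T^2)$ bits. An insertion \defn{fails} if its shard already contains $y_2$
or already has $N$ keys.

For a set $S$ of keys, let $S_\sigma$ be the set of strings $y_2$ that it sends to
shard $\sigma$. Let $\pi_\sigma$ be the permutation of that shard.

\begin{lemma}\label{lem:shards}
Fix sets $S\subseteq K$ with $|K|\le T^2$. With high probability in $T$, the keys of
$K$ have distinct short keys, every $K_\sigma$ has size at most $N$, and
$$\sum_\sigma X(\pi_\sigma,K_\sigma,S_\sigma)=O(T^2\log^{(k)}N).$$
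In particular, no insertion fails as long as only keys of $K$ are inserted.
\end{lemma}
\begin{proof}
Distinct keys with equal tails have distinct short keys. Keys with different tails
have equal short keys with probability $T^{-C}$. So all short keys are distinct
except with probability $T^{4-C}$. Fix an $F_1$ for which they are.

For a given shard $\sigma$ and string $y_2$, at most one key with that $y_2$ goes to
$\sigma$, and whether one does is determined by $F_2(y_2)$. Thus $|K_\sigma|$ is a
sum of $t$-wise independent indicators, with mean at most $T$. By (T1) and a union
bound, every $|K_\sigma|$ is at most $2T$ except with probability $O(T^{1-t/2})$.
Fix an $F_2$ for which this holds.

The $T$ summands are now independent, because the $\pi_\sigma$ are. By
Lemma~\ref{lem:base}, each lies in $[0,O(T\log T)]$ and has mean
$O(T\log^{(k)}N)$. By Hoeffding's inequality, their sum exceeds its mean by $T^2$
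with probability $\exp(-\Omega(T/\log^2T))$.
\end{proof}

\subsection{Dynamic resizing}

Divide the updates into \defn{phases}. A phase that starts with $m$ keys lasts for
$\lfloor m/4\rfloor$ updates. At its start we launch a sharded table with fresh
randomness, taking $T$ to be the least power of two with $T^2\ge2m$. This table lives
for four phases, in which it is successively
\begin{enumerate}
\item \defn{built};
\item \defn{filled}, receiving all new keys and all keys of its predecessor;
\item \defn{drained} into its successor; and
\item \defn{dismantled}.
\end{enumerate}
Queries and deletions consult both the filling table and the draining table.

Throughout a table's life, $(3/4)^4m\le n\le(5/4)^4m$. Hence $n=\Theta(T^2)$ and
$n\le2T^2$. Since $2^a\ge m>T^2/8$, padding adds at most four bits to each key. Let
$K$ be the set of keys that are present at some time in the table's filling phase.
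This set is determined by the operation sequence and contains every key the table
ever receives. Its size is at most $(5/4)^2m\le T^2$.

\paragraph{Scheduling the work.}
Building and dismantling take $O(T^2)$ time with high probability, so we devote
constant time per update to them. (In the unlikely event that work remains, we
finish it at the end of the phase.)

For draining, a cursor runs through the shards in order, and each update performs
six steps. A step moves one pair from the cursor's shard to the filling table, or
advances the cursor if that shard is empty. A phase starting with $m$ keys needs at
most $m+O(\sqrt m)$ steps, so draining finishes in time.

If an insertion fails, we redraw the filling table and move all current keys into
it at once, repeating until we succeed. Thus answers are always correct. While the
number of keys is below a suitable constant, we use a plain list, and on leaving
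that regime we create the required tables at once.

We can now state and prove the full tradeoff.

\begin{theorem}\label{thm:main}
Let $k\ge1$. Consider keys from a universe $U=[\,|U|\,]$ and values of $b$ bits, let
$a=\lceil\log|U|\rceil$, and let the word size be $\Omega(a+b)$. There is a
dictionary that always answers queries correctly in constant time and has the
following guarantee. At any point of a fixed operation sequence where the current
number $n$ of keys satisfies $a+b\le n^{1/4}$, with high probability in $n$, an
insertion or deletion takes time $O(k)$ and the dictionary occupies
$$\log\binom{|U|}{n}+nb+O(n\log^{(k)}n)$$
bits.
\end{theorem}
\begin{proof}
A query consists of two base-table queries. Fix a point in the sequence as in the
statement. All four live tables have $T=\Theta(\sqrt n)$, so $a+b=O(\sqrt N)$, as
Lemma~\ref{lem:base} requires. By Lemma~\ref{lem:shards}, with high probability no
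insertion fails in this phase or the previous one. In that case the filling and
draining tables are the ones originally drawn.

\emph{Time.} An update performs constant background work and $O(1)$ base-table
operations. These take $O(d)$ time plus $O(d)$ operations on dictionaries from (T3).
The operations issued to such a dictionary do not depend on its own random bits. So
with high probability they all take constant time, and the total is $O(d)=O(k)$.

\emph{Space.} Each key lies in exactly one slot. Since $2T^2\ge n$ for each table,
the slots take at most $n(a+b-\log n)+O(n)$ bits. This is at most
$\log\binom{|U|}{n}+nb+O(n)$, because $\binom{|U|}{n}\ge(|U|/n)^n$. It remains to
bound the sum of the terms $X$ from Lemma~\ref{lem:base} over each live table.

The tables being built and dismantled are empty, so they contribute $O(TN)=O(n)$.

For the filling table, condition on the random bits of all earlier tables. These fix
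the order of draining, and hence the set $S$ that the filling table now holds. Its
own randomness is independent of them, so Lemma~\ref{lem:shards} bounds its
contribution by $O(n\log^{(k)}n)$ with high probability.

For the draining table, let $R$ be the set of keys that were present when the phase
began and have not been deleted by the user since. This set is determined by the
operation sequence. Every shard $\sigma$ beyond the cursor holds exactly $R_\sigma$.
By Lemma~\ref{lem:shards} with $S=R$, these shards contribute $O(n\log^{(k)}n)$ with
high probability. The shards before the cursor are empty and contribute $O(n)$. The
shard at the cursor contributes $O(N\log N)=o(n)$, whatever it holds.

Finally, the functions $F_1,F_2$ and the pointers to the shards take $o(n)$ bits.
\end{proof}

\end{document}
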